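\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On time-independent properties and the monotone Bercovici--Pata
bijection: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Monotone probability theory}
Each notion of independence in non-commutative probability has its own
convolution, and hence its own infinitely divisible distributions. For monotone
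independence the convolution was found by Muraki \cite{Mur}. Given a probability
measure $\mu$ on $\R$, put
\[
G_\mu(z)=\int\frac{\mu(dx)}{z-x},\qquad H_\mu(z)=\frac1{G_\mu(z)} .
\]
Then $\mu\rhd\nu$ is defined by $H_{\mu\rhd\nu}=H_\mu\circ H_\nu$. A
distribution is $\rhd$-infinitely divisible if it has convolution roots of all
orders. By a \emph{semigroup} we always mean a weakly continuous family
$\{\mu_t\}_{t\ge0}$ with $\mu_s\rhd\mu_t=\mu_{s+t}$ and $\mu_0=\delta_0$.

Let $\N$ be the set of analytic functions $A:\C_+\to\C_+\cup\R$ with
$\im A(iy)=o(y)$ as $y\to\infty$. These are the functions
\begin{equation}\label{nev}
A(z)=-\gamma+\int\frac{1+xz}{x-z}\,\tau(dx),
\end{equation}
where $\gamma\in\R$ and the finite positive measure $\tau$ are uniquely
determined. The following correspondence is due to Muraki \cite{Mur} and
Belinschi \cite{Bel}, building on Berkson and Porta \cite{BPo}.

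\begin{thm}\label{LK}
For each vector field $A\in\N$, the solution of
\begin{equation}\label{ode}
\partial_tH_t(z)=A(H_t(z)),\qquad H_0(z)=z,
\end{equation}
exists for all $t\ge0$, and $H_t=H_{\mu_t}$ for a semigroup $\{\mu_t\}$. Every
semigroup arises in this way. The map $A\mapsto\mu_1$ is a bijection from $\N$
onto the set $ID(\rhd)$ of $\rhd$-infinitely divisible distributions.
\end{thm}

The same pairs $(\gamma,\tau)$ parametrize the set $ID(\ast)$ of classical
infinitely divisible distributions. Matching the pairs gives a bijection
$\Lambda_M:ID(\ast)\to ID(\rhd)$, the monotone version of the bijection of
Bercovici and Pata \cite{BPa}.

\subsection{The main theorem and the method of this paper}
Hasebe \cite{Has} (see also \cite{Has2}) proved that positivity and lower
boundedness of the support, symmetry, and finiteness of an even moment are
\emph{time-independent}: if one of them holds for some $\mu_{t_0}$, $t_0>0$, then
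it holds for every $\mu_t$. He characterized each by $(\gamma,\tau)$, classified
the strictly stable laws, and deduced nine properties of $\Lambda_M$. We take
this last result, \cite[Theorem 8.1]{Has}, together with the structure theorems
behind it, \cite[Theorems 6.2, 6.4, 6.6, 6.8, 7.5]{Has}, as the main theorem of
that paper. We give short proofs of all of them. The compactness assumption made
there for symmetry turns out to be unnecessary.

The proofs in \cite{Has} treat the properties separately. Supports are handled by
following the edge of $\supp\mu_t$ through a case analysis. Moments are handled
by Cauchy's functional equation, an explicit formula for the moments and a
bootstrap of asymptotic expansions. Stable laws are matched by computing their
L\'evy measures. We work instead with the Nevanlinna measure $\rho_t$ of
$H_t(z)-z$. With $\sigma=(1+x^2)\tau$, it satisfies
\[
\rho_t=\int_0^t\!\!\int(\delta_x\rhd\mu_s)\,\sigma(dx)\,ds .
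\]
In particular $\rho_t$ increases with $t$, which supplies the uniformity in time
that is otherwise hard to get. Moreover the $2n$-th moment of $\mu_t$ corresponds
to the $(2n-2)$-th moment of $\rho_t$, so the formula reduces the moment theorem
for $n$ to the one for $n-1$.

A discrete version of this formula, for finite variance, occurs in the proof of
\cite[Lemma 2.3]{Has}, which follows \cite{Mur}. The derivative of $\rho_t$ at
$t=0$ was studied by Bracci, Contreras and D\'iaz-Madrigal \cite{BCD}. Other
borrowed ideas are credited where they occur. For later developments on limit
theorems and non-stationary increments, see \cite{AW,FHS,HHM,SH}.

Section \ref{measures} proves the formula and a companion to it. Section
\ref{time} treats supports and moments. Section \ref{scaling} treats symmetry and
strict stability. Section \ref{classical} states and proves the theorem on
$\Lambda_M$. Section \ref{embedding} proves Theorem \ref{LK}, which \cite{Has}
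quotes; it is included only to make the paper self-contained. No result of
\cite{Has} is used. Its results on atoms and on the motion of the edge are not
needed and are not reproved.

\section{Nevanlinna measures of a convolution semigroup}\label{measures}
\subsection{Preliminaries}
Write $m_k(\nu)=\int x^k\,\nu(dx)$. For $f\in\N$ with pair $(\gamma,\tau)$, put
$\sigma_f(dx)=(1+x^2)\tau(dx)$. From \eqref{nev} we get $f(iy)=o(y)$ and
\begin{equation}\label{basic}
\im f(z)=\int\im\frac1{x-z}\,\sigma_f(dx),\qquad
f'(z)=\int\frac{\sigma_f(dx)}{(x-z)^2}.
\end{equation}
Thus $f$ has no zero in $\C_+$ unless $f\equiv0$. We extend $f$ to $\C_-$ by
$f(\bar z)=\overline{f(z)}$. Note that $-G_\mu\in\N$ and $\sigma_{-G_\mu}=\mu$.
We use three standard facts.

\begin{itemize}
\item[(F1)] (Stieltjes inversion.) A positive measure with finite Poisson
integral is determined by that integral. The measure $\sigma_f$ vanishes on an
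open interval if and only if $f$ continues analytically across it with real
values. In that case $f$ is nondecreasing there.
\item[(F2)] (\cite[Proposition 5.2]{BV}, \cite[Theorem 2.5]{Maa}.) A function $H$
is of the form $H_\mu$ if and only if $H(z)-z\in\N$. For probability measures,
$\mu_n\to\mu$ weakly if and only if $H_{\mu_n}\to H_\mu$ pointwise on $\C_+$.
\item[(F3)] (Hamburger--Nevanlinna, \cite[Theorem 3.2.1]{Akh}.) Let $f\in\N$ and
$k\ge0$. Then $m_{2k}(\sigma_f)<\infty$ if and only if there are real numbers
$r,s_0,\dots,s_{2k}$ with
\[
f(z)=-r-\sum_{j=0}^{2k}\frac{s_j}{z^{j+1}}+o(|z|^{-2k-1})
\qquad(z=iy,\ y\to\infty).
\]
In that case $s_j=m_j(\sigma_f)$ and $f(z)=-r+\int(x-z)^{-1}\sigma_f(dx)$.
\end{itemize}

For $H=H_\mu$, let $\rho_\mu=\sigma_{H-z}$ and
\begin{equation}\label{eps}
\eps_H(z)=\frac{\im H(z)}{\im z}-1=\int\frac{\rho_\mu(dx)}{|x-z|^2}.
\end{equation}

\subsection{Two formulas}
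Until the end of Section \ref{scaling}, $\{\mu_t\}$ is a semigroup with vector
field $A$ and pair $(\gamma,\tau)$. We put $\sigma=\sigma_A$ and
$\rho_t=\rho_{\mu_t}$.

\begin{prop}\label{key}
For every $t\ge0$,
\begin{equation}\label{rho}
\rho_t=\int_0^t\!\!\int(\delta_x\rhd\mu_s)\,\sigma(dx)\,ds .
\end{equation}
In particular $\rho_s\le\rho_t$ for $s\le t$, so that
$\bar\rho_t:=\int_0^t\rho_s\,ds\le t\rho_t$. Moreover,
\begin{equation}\label{J}
H_t(z)-z=A(z)J_t(z),\qquad\text{where}\quad
J_t(z):=t+\int\frac{\bar\rho_t(dx)}{(x-z)^2}.
\end{equation}
\end{prop}
\begin{proof}
The measure $\delta_x\rhd\mu_s$ has Cauchy transform $1/(H_s-x)$. It is weakly
continuous in $(s,x)$ by (F2), so the right side of \eqref{rho} is a well-defined
positive measure. By \eqref{ode} and \eqref{basic},
\begin{align*}
\im(H_t(z)-z)&=\int_0^t\!\!\int\im\frac1{x-H_s(z)}\,\sigma(dx)\,ds\\
&=\int_0^t\!\!\int\!\!\int\im\frac1{y-z}\,
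(\delta_x\rhd\mu_s)(dy)\,\sigma(dx)\,ds .
\end{align*}
So the two sides of \eqref{rho} have the same Poisson integral, and (F1) applies.

Differentiating $H_{s+r}=H_s\circ H_r$ at $r=0$ gives the familiar identity
\begin{equation}\label{pde}
A\circ H_s=\partial_sH_s=A\,H_s'.
\end{equation}
Insert $H_s'(z)=1+\int(x-z)^{-2}\rho_s(dx)$ and integrate over $s\in[0,t]$ to
obtain \eqref{J}.
\end{proof}

An analogue of \eqref{J} for $G_{\mu_t}$ appears in the proof of
\cite[Theorem 6.8]{Has}. The advantage of \eqref{J} is the bound
$0\le\bar\rho_t\le t\rho_t$.

\begin{exa}
For $A(z)=-1/z$ we have $\sigma=\delta_0$ and $H_t(z)=\sqrt{z^2-2t}$. Formula
\eqref{rho} says that the arcsine densities $\pi^{-1}(2s-y^2)^{-1/2}$, integrated
over $y^2/2<s<t$, give the density $\pi^{-1}\sqrt{2t-y^2}$ of $\rho_t$.
\end{exa}

\section{Time-independence of supports and moments}\label{time}
\subsection{Supports}
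\begin{lem}\label{edge}
Let $a\le0$ and $t>0$.
\begin{itemize}
\item[$(1)$] If $\supp\mu_t\subset[a,\infty)$, then $\supp\tau\subset[a,\infty)$
and $A(u)\le|u|/t$ for $u<a$.
\item[$(2)$] If $\supp\tau\subset[a,\infty)$ and $A\le c$ on $(-\infty,a)$, where
$c\ge0$, then $\supp\mu_t\subset[a-ct,\infty)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) The function $G_{\mu_t}$, and hence $H_t$, continues across $(-\infty,a)$
with negative values. So $\rho_t$ vanishes there, and so does $\bar\rho_t$.
Therefore $J_t$ continues across $(-\infty,a)$ with values at least $t$. By
\eqref{J}, $A$ continues with the real values
$A(u)=(H_t(u)-u)/J_t(u)\le|u|/t$. Now use (F1).

(2) As in \cite[Section 5]{Has}, we run \eqref{ode} on the real axis. For
$u<a\le x$ we have $\frac{1+xu}{x-u}=u+\frac{1+u^2}{x-u}\ge u$, so
\[
-\gamma+\tau(\R)u\le A(u)\le c\qquad(u<a).
\]
During $[0,t]$, a solution starting at $u<a-ct$ can thus neither reach $a$ nor
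escape to $-\infty$. By analytic dependence on the initial point, $H_t$ continues
across $(-\infty,a-ct)$ with values less than $a\le0$. Apply (F1) to
$-G_{\mu_t}=-1/H_t$.
\end{proof}

\begin{thm}\label{positive}
The following statements are equivalent:
\begin{itemize}
\item[$(1)$] $\supp\mu_t\subset[0,\infty)$ for some $t>0$;
\item[$(2)$] $\supp\mu_t\subset[0,\infty)$ for all $t\ge0$;
\item[$(3)$] $\supp\tau\subset[0,\infty)$, $\tau(\{0\})=0$ and
$\int_0^\infty x^{-1}\tau(dx)\le\gamma$.
\end{itemize}
\end{thm}
\begin{proof}
If $\supp\tau\subset[0,\infty)$, then by monotone convergence $A(u)$ increases to
$-\gamma+\int_{[0,\infty)}x^{-1}\tau(dx)$ as $u\uparrow0$, where $1/0=\infty$.
Hence (3) says that $\supp\tau\subset[0,\infty)$ and $A(0-)\le0$. The two parts
of Lemma \ref{edge}, with $a=c=0$, give $(1)\Rightarrow(3)\Rightarrow(2)$.
\end{proof}

\begin{thm}\label{below}
The following statements are equivalent:
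\begin{itemize}
\item[$(1)$] $\supp\mu_t$ is bounded below for some $t>0$;
\item[$(2)$] $\supp\mu_t$ is bounded below for all $t\ge0$;
\item[$(3)$] $\supp\tau$ is bounded below.
\end{itemize}
\end{thm}
\begin{proof}
Lemma \ref{edge}(1) gives $(1)\Rightarrow(3)$. For $(3)\Rightarrow(2)$, use Lemma
\ref{edge}(2) with any $a<\min(0,\inf\supp\tau)$ and $c=\max(A(a),0)$.
\end{proof}

\subsection{Moments}
The next lemma is the usual relation between moments and Boolean cumulants; its
first assertion is also part of \cite[Proposition 4.8]{Has}.

\begin{lem}\label{boole}
Let $\mu$ be a probability measure and $n\ge1$. Then $m_{2n}(\mu)<\infty$ if and
only if $m_{2n-2}(\rho_\mu)<\infty$. In that case
$H_\mu(z)=z-r+\int(x-z)^{-1}\rho_\mu(dx)$ for some $r\in\R$, and
$x\mapsto m_{2n}(\delta_x\rhd\mu)$ is a monic polynomial of degree $2n$. Its
coefficients are universal polynomials in
$r,m_0(\rho_\mu),\dots,m_{2n-2}(\rho_\mu)$.
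\end{lem}
\begin{proof}
By (F3), the two conditions say that $zG_\mu(z)$ and $H_\mu(z)/z$, respectively,
have an expansion $1+c_1z^{-1}+\dots+c_{2n}z^{-2n}+o(|z|^{-2n})$ with real
coefficients along $z=iy$. These functions are reciprocals of each other, so the
conditions are equivalent. When they hold, $m_{2n}(\mu)$ is the coefficient of
$z^{-2n}$ in
\[
\Bigl(1-\frac rz-\sum_{j=0}^{2n-2}\frac{m_j(\rho_\mu)}{z^{j+2}}\Bigr)^{-1},
\]
which is monic of degree $2n$ in $r$. Passing from $\mu$ to $\delta_x\rhd\mu$
replaces $r$ by $r+x$ and leaves $\rho_\mu$ unchanged.
\end{proof}

\begin{thm}\label{moments}
For each integer $n\ge1$, the following statements are equivalent:
\begin{itemize}
\item[$(1)$] $m_{2n}(\mu_t)<\infty$ for some $t>0$;
\item[$(2)$] $m_{2n}(\mu_t)<\infty$ for all $t\ge0$;
\item[$(3)$] $m_{2n}(\tau)<\infty$.
\end{itemize}
\end{thm}
\begin{proof}
By Lemma \ref{boole}, it suffices to show that, for each $t>0$,
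$m_{2n-2}(\rho_t)$ and $m_{2n-2}(\sigma)$ are finite or infinite together.
Formula \eqref{rho} gives
\begin{equation}\label{mom}
m_{2n-2}(\rho_t)=\int_0^t\!\!\int m_{2n-2}(\delta_x\rhd\mu_s)\,\sigma(dx)\,ds .
\end{equation}
For $n=1$ this reads $\rho_t(\R)=t\sigma(\R)$, and we are done.

Let $n\ge2$ and suppose that one of the two moments is finite. By induction,
$m_{2n-4}(\rho_t)$ and $\sigma(\R)$ are finite. Since $\rho_s\le\rho_t$, the
moments $m_j(\rho_s)$ with $j\le2n-4$ are bounded for $s\in[0,t]$. So is the
constant $r_s$ of Lemma \ref{boole} for $\mu_s$, because
$|r_s|\le|H_s(i)-i|+\rho_t(\R)$. By that lemma, the integrand in \eqref{mom} is a
monic polynomial in $x$ of degree $2n-2$ with bounded coefficients. It therefore
lies between $\frac12x^{2n-2}-C$ and $2x^{2n-2}+C$, with $C$ independent of
$s\in[0,t]$. Hence both moments are finite.
\end{proof}

\section{Symmetric and strictly stable distributions}\label{scaling}
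Both properties follow from the fact that one member of a semigroup determines
the vector field. This is the uniqueness part of Belinschi's theorem, and we
derive it directly from \eqref{J}. Comparison along forward orbits is a classical
device of iteration theory, and the fact about orbits proved below is well known
there; see \cite{Pom,Cow}.

\begin{prop}\label{unique}
If the flows of $A,B\in\N$ have the same map $H$ at some time $t>0$, then $A=B$.
\end{prop}
\begin{proof}
Write $\eps=\eps_H$. For both vector fields, \eqref{eps} and
$\bar\rho_t\le t\rho_t$ give $|J_t-t|\le t\eps$. If one field is zero, then $H$ is
the identity, $\eps\equiv0$, and the other field is zero by \eqref{J}. Otherwise
neither has a zero, and \eqref{J} shows that $R=B/A$ satisfies
\[
|R(z)-1|\le\frac{2\eps(z)}{1-\eps(z)}\qquad\text{whenever }\eps(z)<1 .
\]
By \eqref{pde}, $R\circ H=R$. So it is enough to prove that
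$\inf_n\eps(z_n)=0$ along every orbit $z_{n+1}=H(z_n)$.

Suppose that $\eps(z_n)\ge\delta>0$ for all $n$. Then $y_n=\im z_n$ satisfies
$y_{n+1}\ge(1+\delta)y_n$. By the Schwarz--Pick lemma,
$|z_{n+1}-z_n|^2/(y_ny_{n+1})$ is nonincreasing, so
$|z_{n+1}-z_n|\le Cy_{n+1}$. Summing a geometric series gives $|z_n|\le C'y_n$.
Once $y_n\ge1$, it follows that $|x-i|\le(C'+2)|x-z_n|$ for all real $x$. Since
$y_n\to\infty$, dominated convergence in \eqref{eps} gives $\eps(z_n)\to0$, a
contradiction.
\end{proof}

Let $D_\lambda\mu$ be the image of $\mu$ under $x\mapsto\lambda x$. The next
corollary is \cite[Lemma 7.3(2)]{Has} in substance, but we also allow
$\lambda<0$.

\begin{cor}\label{scale}
Let $a>0$ and $\lambda\in\R\setminus\{0\}$. Then $\mu_{at}=D_\lambda\mu_t$ holds
for some $t>0$ if and only if it holds for all $t$, if and only if
\begin{equation}\label{sc}
aA(z)=\lambda A(z/\lambda)\qquad(z\in\C_+).
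\end{equation}
\end{cor}
\begin{proof}
We have $H_{D_\lambda\mu_t}(z)=\lambda H_t(z/\lambda)$. So the two sides of
\eqref{sc} are the vector fields of $\{\mu_{at}\}$ and $\{D_\lambda\mu_t\}$.
Apply Proposition \ref{unique}.
\end{proof}

\begin{thm}\label{symmetric}
The following statements are equivalent:
\begin{itemize}
\item[$(1)$] $\mu_t$ is symmetric for some $t>0$;
\item[$(2)$] $\mu_t$ is symmetric for all $t\ge0$;
\item[$(3)$] $\gamma=0$ and $\tau$ is symmetric.
\end{itemize}
\end{thm}
\begin{proof}
Take $a=1$ and $\lambda=-1$ in Corollary \ref{scale}. The pair of $-A(-z)$ is
$(-\gamma,D_{-1}\tau)$.
\end{proof}

The distribution $\mu_1$ is \emph{strictly $\rhd$-stable} if for every $a>0$ there
is $\lambda>0$ with $\mu_a=D_\lambda\mu_1$. It is \emph{strictly
$\rhd$-$\alpha$-stable} if one can take $\lambda=a^{1/\alpha}$. Powers of $z$ are
taken with $0<\arg z<2\pi$.

\begin{thm}\label{stable}
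A distribution $\mu_1\ne\delta_0$ is strictly $\rhd$-stable if and only if
$A(z)=\frac b\alpha z^{1-\alpha}$, where $b\ne0$ and one of the following holds:
\begin{itemize}
\item $0<\alpha\le1$ and $0\le\arg b\le\alpha\pi$;
\item $1<\alpha\le2$ and $(\alpha-1)\pi\le\arg b\le\pi$.
\end{itemize}
In that case $\mu_1$ is strictly $\rhd$-$\alpha$-stable and
$H_t(z)=(z^\alpha+bt)^{1/\alpha}$.
\end{thm}
\begin{proof}
Suppose that $\mu_1$ is strictly stable. Since $A\not\equiv0$, distinct values of
$a$ in \eqref{sc} require distinct values of $\lambda$. So $g(z)=zA'(z)/A(z)$
satisfies $g(i/\lambda)=g(i)$ for uncountably many $\lambda>0$, and is a constant
$1-\alpha$. Thus $A$ is a multiple of $z^{1-\alpha}$, and \eqref{sc} reads
$\lambda^\alpha=a$. As this is solvable for every $a>0$, $\alpha$ is real and
nonzero. Write $A(z)=\frac b\alpha z^{1-\alpha}$. This function is in $\N$ exactly
when $\alpha>0$ and $\arg b+(1-\alpha)\theta\in[0,\pi]$ for $0<\theta<\pi$, which
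gives the stated ranges.

Conversely, such an $A$ satisfies \eqref{sc} with $\lambda=a^{1/\alpha}$. Finally,
\eqref{ode} becomes $\partial_t(H_t^\alpha)=b$.
\end{proof}

\section{Connection to classical infinite divisibility}\label{classical}
The element of $ID(\ast)$ with pair $(\gamma,\tau)$ has characteristic function
$e^\psi$, where
\begin{equation}\label{psi}
\psi(u)=i\gamma u+\int\Bigl(e^{ixu}-1-\frac{ixu}{1+x^2}\Bigr)
\frac{1+x^2}{x^2}\,\tau(dx)
\end{equation}
and the integrand is $-u^2/2$ at $x=0$. The map $\Lambda_M$ sends it to the
element of $ID(\rhd)$ with vector field \eqref{nev}. We use three classical
theorems.
\begin{itemize}
\item[(C1)] Weak convergence in $ID(\ast)$ implies $\gamma_n\to\gamma$ and
$\tau_n\to\tau$ weakly \cite[\S19]{GK}.
\item[(C2)] A law in $ID(\ast)$ is supported in $[0,\infty)$ if and only if its
pair satisfies condition (3) of Theorem \ref{positive}
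\cite[Theorem 24.11]{Sat}.
\item[(C3)] A law in $ID(\ast)$ has a finite $2n$-th moment if and only if
$m_{2n}(\tau)<\infty$ \cite[Theorem 25.3]{Sat}.
\end{itemize}

\begin{thm}\label{main}
The bijection $\Lambda_M$ has the following properties.
\begin{itemize}
\item[$(1)$] It is weakly continuous.
\item[$(2)$] It fixes every $\delta_a$.
\item[$(3)$] It commutes with $D_\lambda$ for every $\lambda>0$.
\item[$(4)$] It sends the centered Gaussian law of variance $v$ to the centered
arcsine law of variance $v$.
\item[$(5)$] It sends the Poisson law with parameter $\lambda$ to the monotone
Poisson law with parameter $\lambda$, that is, the law with vector field
$\lambda z/(1-z)$.
\item[$(6)$] $\mu$ is supported in $[0,\infty)$ if and only if $\Lambda_M(\mu)$
is.
\item[$(7)$] For $0<\alpha\le2$, $\mu$ is strictly $\alpha$-stable if and only if
$\Lambda_M(\mu)$ is strictly $\rhd$-$\alpha$-stable.
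\item[$(8)$] $\mu$ is symmetric if and only if $\Lambda_M(\mu)$ is.
\item[$(9)$] For every integer $n\ge1$, $m_{2n}(\mu)<\infty$ if and only if
$m_{2n}(\Lambda_M(\mu))<\infty$.
\end{itemize}
\end{thm}
\begin{rem}
In \cite{Has}, property (8) is proved when $\supp\tau$ is compact. The proofs of
(1), (2), (4) and (5) were already short there and are essentially unchanged. For
(3) and (7) we borrow the Laplace transform formula that Barndorff-Nielsen and
Thorbj{\o}rnsen \cite{BT} found for the free bijection.
\end{rem}
\begin{proof}
(1) By (C1), the vector fields converge locally uniformly. Hence so do the
solutions of \eqref{ode} at time $1$, and (F2) applies.

(2), (4), (5) The pairs are $(a,0)$, $(0,v\delta_0)$ and
$(\frac\lambda2,\frac\lambda2\delta_1)$. The vector fields are $-a$, $-v/z$ and
$\lambda z/(1-z)$. In the first two cases $H_1(z)$ equals $z-a$ and
$\sqrt{z^2-2v}$.

(3), (7) For $z\in\C_+$,
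\[
A(z)=iz^2\int_0^\infty\psi(-u)\,e^{izu}\,du .
\]
Indeed, the integrand in \eqref{psi} is $O(1+u^2)$ uniformly in $x$, so Fubini's
theorem applies. The formula then follows from
$\int_0^\infty e^{i(z-x)u}du=i/(z-x)$ and $\int_0^\infty ue^{izu}du=-1/z^2$.

Consequently, for $a,\lambda>0$, the bijection $\psi\mapsto A$ sends $a\psi$ to
$aA$, and $\psi(\lambda\,\cdot)$ to $\lambda A(\cdot/\lambda)$. The latter
statement is (3). Strict $\alpha$-stability of $\mu$ means that
$a\psi=\psi(a^{1/\alpha}\,\cdot)$ for all $a>0$. This is now equivalent to
\eqref{sc} with $\lambda=a^{1/\alpha}$, and Corollary \ref{scale} gives (7).

(6), (9) Combine (C2) with Theorem \ref{positive}, and (C3) with Theorem
\ref{moments}.

(8) The exponent $\psi(-u)$ has pair $(-\gamma,D_{-1}\tau)$. So $\mu$ is
symmetric exactly when condition (3) of Theorem \ref{symmetric} holds.
\end{proof}

\section{The L\'evy--Khintchine correspondence}\label{embedding}
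We now prove Theorem \ref{LK}. Step 1 uses only the preliminaries. The bound on
$A_n$ in Step 2 was obtained by Soong and Hasebe \cite[Section 3]{SH} from the
Schwarz--Pick lemma and a product estimate; we get it from one application of the
Cauchy--Schwarz inequality. The passage to the limit in Step 3 is due to
Anshelevich and Williams \cite{AW}; we carry it out by Euler's method.

\begin{proof}[Proof of Theorem \ref{LK}]
\emph{Step 1: the flow.} Let $A\in\N$ be nonzero, the case $A\equiv0$ being
trivial. By \eqref{basic}, along a solution $w(t)$ of \eqref{ode},
\[
\frac d{dt}\log|A(w)|=\re A'(w)\le\frac{\im A(w)}{\im w}=\frac d{dt}\log\im w .
\]
So the hyperbolic speed $|A(w)|/\im w$ does not increase, and the solution exists
for all $t\ge0$. Also $\im H_t(z)\ge\im z$, and the speed bound gives
\[
\log\frac{\im H_t(iy)}y\le\frac{t|A(iy)|}y\longrightarrow0\qquad(y\to\infty).
\]
Hence $H_t-z\in\N$. By (F2) the flow defines a semigroup, and clearly
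$\mu_1\in ID(\rhd)$.

\emph{Step 2: a vector field from roots.} Let $\mu\in ID(\rhd)$ and $H=H_\mu$. For
each $n$, let $F_n$ be the reciprocal Cauchy transform of an $n$-th root of
$\mu$, and put $A_n=n(F_n-z)$. For any $K=H_\nu$, formula \eqref{nev} and the
Cauchy--Schwarz inequality give
\begin{align*}
|K(w)-K(z)-(w-z)|&=|w-z|\,\Bigl|\int\frac{\rho_\nu(dx)}{(x-w)(x-z)}\Bigr|\\
&\le|w-z|\sqrt{\eps_K(w)\eps_K(z)} .
\end{align*}
Take $K=F_n^{\circ k}$ with $0\le k<n$, and $w=F_n(z)$. The imaginary part is
nondecreasing along $z,F_n(z),\dots,F_n^{\circ n}(z)=H(z)$, so $\eps_K(w)$ and
$\eps_K(z)$ are both at most $\eps_H(z)$. Summing over $k$, we obtain
\[
|H(z)-z-A_n(z)|\le\eps_H(z)\,|A_n(z)| .
\]
For large $y$ we have $\eps_H(iy)\le\frac12$, and so
$|A_n(iy)|\le2|H(iy)-iy|=o(y)$ for all $n$. Since $\im A_n\ge0$, the $A_n$ form a
normal family, and a subsequence converges locally uniformly to some $A\in\N$.

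\emph{Step 3: identification of the flow.} Let $H_t$ be the flow of $A$, and fix
$z\in\C_+$ and $T>0$. The iterates of $F_n=z+A_n/n$ form an Euler scheme for
\eqref{ode}. As long as they stay in a fixed compact neighbourhood of
$\{H_s(z):s\le T\}$, the errors $e_k=|F_n^{\circ k}(z)-H_{k/n}(z)|$ satisfy
\[
e_{k+1}\le(1+L/n)\,e_k+\delta_n/n\qquad(k+1\le nT).
\]
Here $L$ is a Lipschitz constant for $A$ on the neighbourhood, and $\delta_n\to0$
along the subsequence. Thus $e_k\le Te^{LT}\delta_n$, which for large $n$ also
keeps the iterates in the neighbourhood. It follows that
$F_n^{\circ\lfloor nt\rfloor}(z)\to H_t(z)$ for every $t\ge0$.

Taking $t=1$ gives $H=H_1$, so $A\mapsto\mu_1$ is onto $ID(\rhd)$. It is
injective by Proposition \ref{unique}, whose proof involves only flows of vector
fields. Finally, given a semigroup $\{\mu_t\}$, choose $F_n=H_{\mu_{1/n}}$. By
weak continuity $F_n^{\circ\lfloor nt\rfloor}\to H_{\mu_t}$, so
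$H_{\mu_t}=H_t$ for all $t$.
\end{proof}

\end{document}
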